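# Identification and Efficient Estimation under Left Truncation Driven by an Unobserved Process

Claude

*Autonomous unpublished manuscript*

## Abstract

Corrections for left truncation require the entry and event times to be quasi-independent given measured covariates, or else rely on a prescribed form of dependence or on measured proxies. We show that none of these is needed when the dependence is induced by an unobserved process with finitely many states. The process may be Markov with unknown time-varying intensities, and entry may occur at an arbitrary stopping time. Under a rank condition on the observed data, the survival distribution is identified by a matrix product-limit formula, even if each subject is followed only briefly. We derive the efficient influence curve and a doubly robust estimating function, and construct an estimator that attains the efficiency bound. When the number of states is unknown, a linear program attains the minimax rate $1/(\delta_G\delta_F\sqrt n)$, where $\delta_G$ and $\delta_F$ are overlap constants, and yields finite-sample confidence bands. This rate depends neither on the number of states nor on the strength of the confounding, and neither overlap condition can be dropped. Conditional quasi-independence is the case of a single state.

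## 1 Introduction

A prevalent cohort contains only subjects who are still event-free when they enter the study. This left truncation favors long event times, and it is hardest to correct when the timing of entry depends on the subject's health. For example, patients enter clinico-genomic databases when their tumors are sequenced, and sequencing is often ordered because the disease has worsened (Kehl et al., 2023). In aging studies, the ages at enrollment and at cognitive impairment may both depend on a health status that is never recorded (Wang, Ying and Xu, 2025).

The product-limit estimator (Woodroofe, 1985) requires the entry and event times to be quasi-independent (Tsai, 1990). Under general dependence the survival distribution is not identified, and Qian and Betensky (2023) studied bounds for it. Copula models (Chaieb et al., 2006) and transformation models (Chiou et al., 2019) restore identification by prescribing the form of the dependence.

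For dependence explained by measured covariates, Vakulenko-Lagun et al. (2022) proposed inverse probability weighting. Wang, Ying and Xu (2024a) derived the efficient influence curve and doubly robust estimators. Later work added covariate-dependent censoring and treatment effects (Wang, Ying and Xu, 2024b; Morenz et al., 2024). For unmeasured sources of dependence, the closest work is the proximal weighting method of Wang, Ying and Xu (2025). It uses two sets of measured proxies with exclusion restrictions, treats a time-constant latent variable, and assumes that a bridge process exists.

We show that the entry and event times can supply the missing information themselves. A censored observation reveals only the smaller of two times, but a truncated sample reveals both times on a two-dimensional region. An unmeasured confounder therefore leaves a trace, from which its effect can be reconstructed. There are three main results.

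1. **Identification.** The survival distribution is identified under a rank condition when entry is a stopping time of an unobserved finite-state Markov process (Lemma 1 and Theorem 1).
2. **Efficiency.** In this model there is a doubly robust estimating function, and a semiparametrically efficient estimator that allows machine learning for the covariates (Theorems 2–4).
3. **Minimax rate.** Without knowledge of the number of states, the whole distribution is estimable uniformly at rate $n^{-1/2}$. We determine the exact dependence of this rate on overlap (Theorems 5 and 6).

Several ingredients come from other areas. Uniqueness of low-rank completion was studied for triangles by Kaashoek and Woerdeman (1988) and for bands by Descary and Panaretos (2019). Products of observable matrices appear in spectral methods for hidden Markov models (Hsu et al., 2012). With a time-constant confounder and complete follow-up, our identification can be read as proximal identification (Miao et al., 2018; Cui et al., 2024) in which early entry times and late event times serve as the proxies. Imbens et al. (2021) use early and late panel outcomes in a similar way. Estimating a functional without consistently estimating its bridge functions is an idea of Kallus et al. (2021), and reaching efficiency through a growing set of moments goes back to Chamberlain (1987).

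Section 2 introduces notation. Section 3 treats identification, the efficient influence curve and double robustness. Section 4 studies estimation, Section 5 adds random right censoring, and Section 6 concludes. All proofs are in the Supplementary Material.

## 2 Notation and Preliminaries

Let $Q$ be the entry time, $T$ the event time and $Z$ a vector of baseline covariates. We write $\mathrm{pr}^*$ and $E^*$ for the full data law, and $\mathrm{pr}$, $E$ and $P$ for the law given $Q<T$. Put $\beta=\mathrm{pr}^*(Q<T)$ and $\beta(z)=\mathrm{pr}^*(Q<T\mid Z=z)$, and assume $\beta(z)>0$.

Fix $m\ge1$ and $0<s_0<\dots<s_{m+1}<\infty$. Write $\tau_1=s_0$, $\tau_2=s_m$ and $\tau=s_{m+1}$. As in Wang, Ying and Xu (2024a), we assume that $T>\tau_1$, which can be arranged by conditioning, and that every subject who is event-free at $\tau_2$ has entered by then. We replace $T$ by $T\wedge\tau$. The estimand is
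$$\theta=E^*\{\nu(T)\},$$
where $\nu$ has bounded variation. Examples are survival probabilities and restricted mean survival times.

Define the windows $I_0=[0,s_0]$ and $I_j=(s_{j-1},s_j]$. For $1\le j\le m$, let $A_j=I_{j-1}$ and $B_j=I_{j+1}$ be the windows just before and just after $I_j$.

Each subject is followed for a time $d\le\infty$, so we observe $O=(Q,X,Z)$ with $X=T\wedge(Q+d)$. We assume that any three consecutive windows have total length less than $d$. Call $I_j\times I_k$ a *block* if $k-j\in\{1,2\}$. A function of $(Q,T,Z)$ that vanishes outside the blocks is then a function of $O$. With complete follow-up one may take $m=1$, and any $d>0$ is allowed if the windows are short.

For a finite signed or vector-valued measure $\mu$, write $\mu(a)=\int a\,d\mu$. Let $\|\mu\|_A$ be the supremum of $|\mu(J)|$ over intervals $J\subset A$, and let $\|\mu\|$ be the supremum over all intervals. Let $\|a\|_V$ be the total variation of a function $a$ extended by zero to the line. Writing $a$ as a mixture of indicators of half-lines gives
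$$|\mu(a)|\le\|a\|_V\|\mu\|.\tag{1}$$
We write $(a\otimes b)(q,t)=a(q)b(t)$ and $P_n$ for the empirical measure. The letter $c$ denotes constants that may change from line to line.

Our main example is the following *hidden process model*. Given $Z=z$, let $H_s$ be a right-continuous Markov process with respect to a filtration $(\mathcal F_s)$. It has $r$ event-free states and one absorbing state, which represents the event. Its transition intensities are arbitrary integrable functions of time. The entry time $Q$ is any stopping time of $(\mathcal F_s)$. Thus entry may depend on the whole past of $H$, but it does not anticipate or alter the course of $H$. The event-free states are never observed.

Let $\Psi(s,t)$ be the $r\times r$ matrix of transition probabilities between event-free states. Let $Y_s\in\mathbb R^r$ indicate the current state, with $Y_s=0$ after the event. By Liouville's formula, $\Psi(0,s)$ has a bounded inverse on $[0,\tau]$. Since $E^*(Y_t\mid\mathcal F_s)=\Psi(s,t)^\top Y_s$ and $\Psi(0,t)=\Psi(0,s)\Psi(s,t)$, the process
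$$M_s=\Psi(0,s)^{-\top}Y_s\tag{2}$$
is a bounded martingale.

## 3 Identification, Influence Curve and Double Robustness

### 3.1 Identification via a matrix product limit

**Assumption 1 (Quasi-independence of order $r$).** There are $\mathbb R^r$-valued finite signed kernels $G(dq\mid z)$ on $[0,\tau_2]$ and $F(dt\mid z)$ on $(\tau_1,\tau]$ such that
$$\begin{aligned}
\mathrm{pr}(Q\in dq,T\in dt\mid Z=z)&=G(dq\mid z)^\top F(dt\mid z)\qquad(q<t),\\
\mathrm{pr}^*(T\in dt\mid Z=z)&=\beta(z)\,G(1\mid z)^\top F(dt\mid z).
\end{aligned}\tag{3}$$

Here $G(1\mid z)$ is the total mass, and we often suppress $z$. For $r=1$ this is conditional quasi-independence. For $r>1$ it describes a mixture whose components may be negative. Allowing negative components is what accommodates time-varying confounding.

**Lemma 1.** Assumption 1 holds in each of the following cases.

(a) The hidden process model with $r$ event-free states.

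(b) $Q\le\tau_2$, the times $Q$ and $T$ are independent given $Z$ and an unmeasured variable $L$, and $\mathrm{pr}^*(T\in dt\mid Z,L)=\pi(Z,L)^\top F(dt\mid Z)$ for some bounded $\mathbb R^r$-valued $\pi$. This includes every $L$ with $r$ values.

For $1\le j\le m$, choose vectors $\phi_j(q)$ and $\chi_j(t)$ of $r$ functions of bounded variation, supported on $A_j$ and $B_j$ respectively. We call these *features*; indicators of subintervals are a simple choice. Define the $r\times r$ matrices $G_j=\int G(dq)\phi_j(q)^\top$ and $F_j=\int F(dt)\chi_j(t)^\top$. By (3),
$$\begin{aligned}
C_j&:=E\{\phi_j(Q)\chi_j(T)^\top\mid Z\}=G_j^\top F_j,\\
\bar C_j&:=E\{\phi_{j+1}(Q)\chi_j(T)^\top\mid Z\}=G_{j+1}^\top F_j\qquad(j<m).
\end{aligned}\tag{4}$$

**Assumption 2 (Overlap).** The matrices $C_1,\dots,C_m$ are nonsingular almost surely.

This condition involves only the law of $O$. For $r=m=1$ and indicator features, it says that $Q\le\tau_1$ and $T>\tau_2$ occur with positive probability, which is the usual overlap condition. For $r=2$, suitable features exist at a given $z$ exactly when $Q$ and $T$ are dependent within each block $A_j\times B_j$.

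**Theorem 1 (Identification).** Under Assumptions 1 and 2, put $\Omega_1=I$ and
$$\Omega_j=(\bar C_1^{-1}C_2)(\bar C_2^{-1}C_3)\cdots(\bar C_{j-1}^{-1}C_j).$$
The pair $(G,F)$ can be normalized so that $F_1=I$. Then, for bounded $a$ supported on $I_j$ and $b$ supported on $I_k$,
$$\begin{aligned}
G(a)&=\Omega_{j\vee1}^{-\top}\,E\{\chi_{j\vee1}(T)a(Q)\mid Z\},\\
F(b)&=\Omega_{k\wedge m}C_{k\wedge m}^{-1}\,E\{\phi_{k\wedge m}(Q)b(T)\mid Z\}.
\end{aligned}\tag{5}$$
These quantities are determined by the law of $O$, and
$$\theta=\frac{E\{G(1\mid Z)^\top F(\nu\mid Z)\}}{E\{G(1\mid Z)^\top F(1\mid Z)\}}.\tag{6}$$

The states and their intensities need not be identified. The next result shows that Assumption 2 is generic.

**Proposition 1.** Consider the hidden process model without covariates, in which entry up to time $s_{m-1}$ occurs with an integrable state-dependent intensity. Let the features be indicators of $r$ disjoint open subintervals of each window. Then Assumption 2 holds on an open dense set of initial laws and intensities, in the $L^1$ topology.

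**Remark 1.** Take $m=1$, $\tau_1=2$, $\tau_2=4$, $Q\in\{1,2,4\}$ and $T\in\{3,5,6\}$, with two equally likely latent classes. In one class, $Q$ and $T$ have laws $(0.1,0.2,0.7)$ and $(0.7,0.2,0.1)$. In the other they have laws $(0.6,0.2,0.2)$ and $(0.1,0.2,0.7)$. The full data probabilities, multiplied by 200, are
$$\begin{pmatrix}13&14&43\\16&8&16\\ \mathbf{51}&18&21\end{pmatrix},\qquad\text{and}\qquad 51=(18,\ 21)\begin{pmatrix}14&43\\8&16\end{pmatrix}^{-1}\begin{pmatrix}13\\16\end{pmatrix}.$$
The bold cell is truncated, and it is recovered from the others. This gives $\mathrm{pr}^*(T=3)=0.40$, whereas the product-limit estimator converges to $29/110\approx0.26$.

### 3.2 Efficient influence curve

The basic device moves a product $a\otimes b$ onto the blocks, where it can be observed. Define the *copy* of $a$ on $A_j$ and the *copy* of $b$ on $B_j$ by
$$\phi_j^\top G_j^{-1}G(a),\qquad \chi_j^\top F_j^{-1}F(b).$$
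A copy has the same integral under $G$, or under $F$, as the original.

Arrange the windows in the chain $A_1,B_1,A_2,B_2,\dots,A_m,B_m$, regarded as $2m$ distinct nodes. Any two neighbors form a block. Let $a$ be supported on $I_j$ and $b$ on $I_k$. Walk along the chain from $B_{j\vee1}$ to $A_{k\wedge m}$, and let $b_1,a_1,\dots,b_\ell,a_\ell$ be the copies of $b$ and $a$ on the nodes visited. With $a_0=a$ and $b_{\ell+1}=b$, set
$$\Gamma(a,b)=\sum_{i=0}^{\ell}a_i\otimes b_{i+1}-\sum_{i=1}^{\ell}a_i\otimes b_i.\tag{7}$$
Extend $\Gamma$ bilinearly by splitting $a$ and $b$ over the windows. Every term is supported on a block, so $\Gamma(a,b)$ is a function of $O$. Our estimating function is
$$U(\theta)=\Gamma(1,\nu-\theta).\tag{8}$$

For efficiency we need boundedness and positivity, but no smoothness.

**Assumption 3 (Regularity).** The kernels $G$ and $F$ have densities $g$ and $f$ with respect to probability kernels $\lambda_1(dq\mid z)$ and $\lambda_2(dt\mid z)$. For some $c<\infty$ and all $z$, we have $|g|,|f|,|C_j^{-1}|\le c$ and
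$$p(q,t):=g(q)^\top f(t)\ge c^{-1}\quad(q<t),\qquad G([t,\tau_2])^\top f(t)\ge c^{-1}\lambda_1([t,\tau_2]).$$

The last inequality is a positivity condition on the density of events that occur before entry. For $r=m=1$, Assumption 3 follows from the overlap assumption of Wang, Ying and Xu (2024a), by taking $\lambda_1$ and $\lambda_2$ to be the full data conditional laws.

Our semiparametric model consists of all laws satisfying Assumptions 1–3 with a given $r$. A submodel is *regular* if it is differentiable in quadratic mean and $c$ stays bounded along it.

Enumerate as $(a_l,b_l,\mathcal Z_l)$ all triples of the following kind: $a_l(q)=1(q_1<q\le q_2)$ and $b_l(t)=1(t>u)$ for rational $q_1<q_2<u<q_1+d$, and $\mathcal Z_l$ is a rational rectangle or the whole covariate space. Put
$$N_l=1(Z\in\mathcal Z_l)\{a_l\otimes b_l-\Gamma(a_l,b_l)\}.$$
These are mean-zero functions of $O$. Let $\mathcal N$ be their closed linear span in $L^2(P)$.

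**Lemma 2 (Tangent space).** The tangent space is the orthogonal complement of $\mathcal N$ among the mean-zero square-integrable functions of $O$. It consists exactly of the mean-zero variables of the form
$$E\left\{\frac{\dot g(Q,Z)^\top f(T\mid Z)+g(Q\mid Z)^\top\dot f(T,Z)}{p(Q,T\mid Z)}\ \Big|\ O\right\},\tag{9}$$
where $\dot g\in L^2(\lambda_1P_Z)$ and $\dot f\in L^2(\lambda_2P_Z)$ are $\mathbb R^r$-valued.

**Theorem 2 (Efficient influence curve).** Under Assumptions 1–3, $\theta$ is pathwise differentiable with influence curve $\varphi_0=\beta U(\theta)$. The efficient influence curve is
$$\varphi=\varphi_0-\mathrm{proj}(\varphi_0\mid\mathcal N),$$
and the semiparametric efficiency bound is $E(\varphi^2)$.

For $r=m=1$, complete follow-up and continuous times, $\varphi$ is the efficient influence curve of Wang, Ying and Xu (2024a), by uniqueness.

### 3.3 Doubly robust estimating function

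Let $\tilde G$ and $\tilde F$ be working kernels. Their dimensions are arbitrary, provided that each has as many features per window as components and that all $\tilde G_j$ and $\tilde F_j$ are nonsingular. Construct $\tilde\Gamma$ and $\tilde U$ from them.

**Theorem 3 (Population double robustness).** Under Assumption 1, for each $z$ and all conformable matrices $L_1$ and $L_2$,
$$E\{\tilde\Gamma(a,b)\mid Z=z\}-G(a)^\top F(b)=\iint\{\tilde\Gamma(a,b)-a\otimes b\}\,d(G-L_1\tilde G)^\top d(F-L_2\tilde F).\tag{10}$$
Suppose that $\tilde U(\theta)$ is integrable and that, for almost every $z$, either the components of $G$ lie in the span of those of $\tilde G$, or the components of $F$ lie in the span of those of $\tilde F$. Then $E\{\tilde U(\theta)\}=0$.

Thus only a linear span has to be correct. The coefficients within that span may depend on $z$ arbitrarily, and so may the choice of which span is correct.

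## 4 Estimation

### 4.1 Estimating equation

Split a random sample $O_1,\dots,O_n$ into a fixed number of folds of nearly equal size. For each fold, estimate $G$ and $F$ from the other folds. Let $\hat\Gamma$, $\hat U$ and $\hat N_l$ be the resulting cross-fitted functions. Solving $P_n\hat U(\theta)=0$ gives
$$\hat\theta_{dr}=\hat\beta\,P_n\hat\Gamma(1,\nu),\qquad \hat\beta=\{P_n\hat\Gamma(1,1)\}^{-1}.$$

For efficiency, take $k=k_n$ and $\hat N=(\hat N_1,\dots,\hat N_k)^\top$. Let $\hat\gamma$ minimize $\hat{\mathcal L}(\gamma)=P_n\{\hat U(\hat\theta_{dr})-\gamma^\top\hat N\}^2$ subject to $|\gamma|_1\le k$. Define
$$\hat\theta_{ef}=\hat\theta_{dr}-\hat\beta\,P_n(\hat\gamma^\top\hat N),\qquad\hat\sigma^2=\hat\beta^2\hat{\mathcal L}(\hat\gamma).$$

### 4.2 Rate double robustness and efficiency

**Assumption 4 (Bounded estimates).** The estimates $\hat G$ and $\hat F$ are $\mathbb R^r$-valued. With probability tending to one, $\|\hat G\|$, $\|\hat F\|$, $|\hat G_j^{-1}|$ and $|\hat F_j^{-1}|$ are bounded by a constant for all $z$.

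Let $e_G$ be the $L^2(P_Z)$ norm of $\|\hat G(\cdot\mid z)-G(\cdot\mid z)\|$, maximized over folds, where $G$ is normalized as in Theorem 1. Define $e_F$ in the same way.

**Theorem 4 (Rate double robustness and efficiency).** Under Assumptions 1–4:

(i) If $e_Ge_F=o_p(1)$, then $\hat\theta_{dr}$ is consistent.

(ii) If $e_G+e_F+n^{1/2}e_Ge_F=o_p(1)$, then $\hat\theta_{dr}-\theta=P_n\varphi_0+o_p(n^{-1/2})$.

(iii) If $k\to\infty$ and $k^4(e_G+e_F+n^{1/2}e_Ge_F+n^{-1/2})=o_p(1)$, then $\hat\theta_{ef}-\theta=P_n\varphi+o_p(n^{-1/2})$. Hence $\hat\theta_{ef}$ attains the efficiency bound. Moreover, $\hat\sigma^2\to E(\varphi^2)$ in probability.

One can obtain $\hat G$ and $\hat F$ by inserting any estimate of the conditional law of $(Q,X)$ given $Z$ into (5). They inherit its rate over rectangles, provided the estimated $C_j$ and $\bar C_j$ have bounded inverses. Without covariates the empirical law gives $e_G+e_F=O_p(n^{-1/2})$. In that case $k=\lceil\log n\rceil$ yields an efficient estimator under Assumptions 1–3 alone.

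### 4.3 Minimax estimation with an unknown number of states

In practice $r$ is unknown, and weak confounding makes $C_j$ nearly singular. We now give an estimator that requires neither $r$ nor a matrix inverse. There are no covariates in this subsection. In the setting of Lemma 1(b), covariates may instead be absorbed into $L$.

Let $\mathcal P(\delta_G,\delta_F)$ be the class of laws that satisfy Assumption 1 for some finite $r$, with
$$\|v^\top G\|_{A_j}\ge\delta_G\|v^\top G\|,\qquad \|v^\top F\|_{B_j}\ge\delta_F\|v^\top F\|\qquad(v\in\mathbb R^r,\ 1\le j\le m).\tag{11}$$
For $r=m=1$ these are the usual lower bounds on the probabilities of $Q\le\tau_1$ and $T>\tau_2$. Assumption 2 implies (11) for some positive constants. Condition (11) depends only on the spans of $G$ and $F$, so components may be arbitrarily weak. Our target is $F^*(t)=\mathrm{pr}^*(T\le t)$.

For $K\ge2$, let $\mathcal W_K$ consist of the arrays $w=(w_j^+,w_j^-)_{j=1}^m$ of step functions such that $w_j^\pm$ is supported on $A_j$, $\|w_j^\pm\|_V\le K$ and $w_1^-=1_{I_0}$. The weight $w_j^+$ is meant to represent all entrants after $s_{j-1}$, and $w_j^-$ all entrants up to $s_{j-1}$. With $w_{m+1}^+=0$, define
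$$\rho_j^+=w_j^+-1_{I_j}-w_{j+1}^+\quad(j\le m),\qquad \rho_j^-=w_{j+1}^--1_{I_j}-w_j^-\quad(j<m).$$
For intervals $J$, define the imbalance and the weighted event measure by
$$R_n(w)=\max_{j,\pm}\ \sup_{J\subset B_j}|P_n(\rho_j^\pm\otimes1_J)|,\qquad
\hat\Phi_w(J)=\sum_{k=1}^{m+1}P_n\{(w_{k\wedge m}^++w_{k\wedge m}^-)\otimes1_{J\cap I_k}\}.$$
Both involve only blocks. Write $\hat\Phi_w(t)=\hat\Phi_w((\tau_1,t])$. Let $\hat w$ minimize $R_n$ over $\mathcal W_K$, which is a linear program in the values of the weights at the sample points. Set
$$\hat F_K(t)=\hat\Phi_{\hat w}(t)/\{1\vee\hat\Phi_{\hat w}(\tau)\}.$$

Let $\zeta_n$ be the supremum of $|P_n-P|$ over rectangles for $(Q,T)$. Rectangles form a Vapnik–Chervonenkis class, so $E\zeta_n\le c_0n^{-1/2}$ for a universal $c_0$ (van der Vaart and Wellner, 1996, Theorem 2.14.1). By the bounded differences inequality, $\zeta_n\le\epsilon_n$ with probability at least $1-\alpha$, where
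$$\epsilon_n=n^{-1/2}\big[c_0+\{\log(1/\alpha)/2\}^{1/2}\big].$$
Let $\mathcal B(t)$ be the set of $x\in[0,1]$ for which some $w\in\mathcal W_K$ satisfies
$$R_n(w)\le3K\epsilon_n,\qquad|\hat\Phi_w(t)-x\hat\Phi_w(\tau)|\le4(m+1)K\epsilon_n.$$

**Theorem 5 (Finite-sample guarantees).** For every law in $\mathcal P(\delta_G,\delta_F)$ and every $n$:

(i) If $K\ge4/\delta_G$, then $\|\hat F_K-F^*\|_\infty\le32m^2K\zeta_n/\delta_F$.

(ii) If $K\ge4/\delta_G$, then with probability at least $1-\alpha$, simultaneously for all $t$, the set $\mathcal B(t)$ contains $F^*(t)$ and lies within $40m^2K\epsilon_n/\delta_F$ of it. Coverage holds even if $\delta_F=0$.

(iii) Let $\hat K$ be the smallest $K\in\{2,4,8,\dots\}$ with $\min_{\mathcal W_K}R_n\le3K\epsilon_n$. With probability at least $1-\alpha$,
$$\|\hat F_{\hat K}-F^*\|_\infty\le256m^2\epsilon_n/(\delta_G\delta_F).$$

The estimator in (iii) uses none of $r$, $\delta_G$ and $\delta_F$. Part (i) is deterministic and holds for any member of the class, whether or not it generated the data. Misspecification therefore adds an error that is linear in the approximation error.

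**Theorem 6 (Minimax rate).** If $0<\delta_G,\delta_F\le1/\{12(m+1)\}$, then, with constants depending only on $m$,
$$\inf_{\hat F}\ \sup_{\mathcal P(\delta_G,\delta_F)}E\|\hat F-F^*\|_\infty\asymp\min\left(1,\frac1{\delta_G\delta_F\sqrt n}\right).$$
If either inequality in (11) is omitted, $F^*$ is not identified. The lower bound and the failure of identification both occur with complete follow-up and two latent classes, each giving probability at least $1/(4m+4)$ to every entry window and every event window.

Thus arbitrarily many hidden states cost no more than two, for given overlap constants. The last statement also shows that ordinary overlap within each latent class cannot replace (11).

## 5 Estimation under Right Censoring

Now let the follow-up time $D$ be random, so that $X=T\wedge(Q+D)$ and $\Delta=1(T\le Q+D)$. Assume that $D$ is independent of $T$ given $(Q,Z)$ in the observed population. Write $S_D(u\mid Q,Z)=\mathrm{pr}(D\ge u\mid Q,Z)$, and assume that $S_D(d\mid Q,Z)$ is bounded away from zero for a finite $d$ as in Section 2. No subject needs to be followed for longer than $d$.

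**Proposition 2.** (i) Under Assumptions 1 and 2, $\theta$ is identified. Theorem 3 remains true when the function under the expectation is multiplied by $\omega=\Delta/S_D(X-Q\mid Q,Z)$.

(ii) Suppose also that $D$ is continuous and independent of $(Q,T,Z)$, and that $\mathrm{pr}(X-Q>d)>0$. Let $\hat\omega$ use the Kaplan–Meier estimator of $S_D$. Under the conditions of Theorem 4(ii), the estimator $P_n\{\hat\omega\hat\Gamma(1,\nu)\}/P_n\{\hat\omega\hat\Gamma(1,1)\}$ is root-$n$ consistent and asymptotically normal for $\theta$.

## 6 Discussion

Double robustness, root-$n$ estimation and semiparametric efficiency all survive when the variables that induce dependent truncation are unmeasured and vary over time. Measurements taken at entry can strengthen overlap. They may be appended to $Q$ and used in the features $\phi_j$, because the proofs of Lemma 1(a) and Theorem 1 require only that they be known at the stopping time.

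Some of our assumptions remain untestable. Assumption 2 can be checked for a given $r$, but the data cannot exclude a further state that leaves no trace in them. For example, if nobody enters before disease progression, then deaths before progression are invisible. Analyses based on quasi-independence make the same exclusion with $r=1$. We also require that entry does not change the course of the disease, and that dropout does not depend on the hidden state.

Theorem 6 shows that poor overlap makes every estimator imprecise in the worst case, so large cohorts may be needed. Our efficiency result is pointwise, and it assumes a known $r$ and a fixed follow-up time. We have not studied finite-sample performance by simulation.

## Supplementary Material

### S1 The unobserved process

*Proof of Lemma 1.* Condition on $Z=z$. It suffices to find $G^*$ and $F$ such that the full data law is $G^*(dq)^\top F(dt)$ on $\{q<t\}$ and the full data law of $T$ is $G^*(1)^\top F$. Then $G=G^*/\beta(z)$ satisfies (3).

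(a) With $M$ as in (2), define
$$G^*(A)=E^*\{M_Q1(Q\in A)\}\quad(A\subset[0,\tau_2]),\qquad F((t,\tau])=\Psi(0,t)\mathbf 1\quad(\tau_1\le t<\tau).$$
We have $1(T>t)=Y_t^\top\mathbf 1=M_t^\top F((t,\tau])$. For $A\subset[0,t\wedge\tau_2]$, optional stopping therefore gives
$$\mathrm{pr}^*(Q\in A,T>t)=G^*(A)^\top F((t,\tau]).$$
These rectangles determine a finite signed measure on $\{q<t\}$, which proves the first identity.

If $Q>\tau_2$, then the event has occurred by $\tau_2$ and $M_{\tau_2}=0$. Hence $G^*(1)=E^*M_{Q\wedge\tau_2}=E^*M_t$ for every $t$. It follows that $\mathrm{pr}^*(T>t)=G^*(1)^\top F((t,\tau])$.

(b) Take $G^*(A)=E^*\{\pi(z,L)1(Q\in A)\}$ and condition on $L$. ∎

*Proof of Proposition 1.* The parameter set is convex. The entries of $\beta C_j$ are probabilities for a finite-state Markov process that records $H$ and entry. Its generator is affine in the intensities. By the Peano series, these entries are continuous in $L^1$ and analytic along line segments. It therefore suffices to find one parameter at which $\prod_j\det(\beta C_j)\ne0$. On the segment joining it to any other parameter, this product then has finitely many zeros.

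Take a uniform initial law and no transitions between event-free states. Give the states distinct positive constant entry intensities, and distinct positive constant event intensities after $\tau_1$. This is a latent class model in which the components of $G$ and $F$ have distinct exponential densities on the feature intervals. If $v^\top G_j=0$, then the density of $v^\top G$ has a zero in each of $r$ disjoint intervals. A nontrivial combination of $r$ distinct exponentials has at most $r-1$ zeros, so $v=0$. The same argument applies to $F_j$. ∎

### S2 Identification

*Proof of Theorem 1.* By (4) and Assumption 2, all $G_j$ and $F_j$ are nonsingular, and hence so are all $\bar C_j$. Replacing $(G,F)$ by $(F_1^\top G,F_1^{-1}F)$ preserves (3) and makes $F_1=I$. Since $\bar C_j^{-1}C_{j+1}=F_j^{-1}F_{j+1}$, the product telescopes to $\Omega_j=F_j$.

The sets $I_j\times B_{j\vee1}$ and $A_{k\wedge m}\times I_k$ are blocks, so the expectations in (5) are observable. By (3), they equal $F_{j\vee1}^\top G(a)$ and $G_{k\wedge m}^\top F(b)$ respectively. Together with $G_j^{-\top}=F_jC_j^{-1}$, this proves (5).

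The observed law of $Z$ has density $\beta(z)/\beta$ with respect to its full data law. The second line of (3) thus gives
$$E\{G(1\mid Z)^\top F(b\mid Z)\}=E^*\{b(T)\}/\beta.\tag{12}$$
Taking $b=\nu$ and $b=1$ proves (6). ∎

### S3 Double robustness

*Proof of Theorem 3.* Put $\psi=\tilde\Gamma(a,b)-a\otimes b$. First let $a$ and $b$ each be supported on one window. All the $a_i$ in (7) have integral $\tilde G(a)$, so
$$\int\tilde\Gamma(a,b)\,\tilde G(dq)=\tilde G(a)\Big(\sum_{i=0}^\ell b_{i+1}-\sum_{i=1}^\ell b_i\Big)=\tilde G(a)\,b.$$
Thus $\int\psi\,\tilde G(dq)=0$ for every $t$. In the same way, $\int\psi\,\tilde F(dt)=0$ for every $q$. Both identities extend to general $a$ and $b$ by bilinearity.

The function $\tilde\Gamma(a,b)$ vanishes outside $\{q<t\}$. By (3), the left side of (10) is therefore $\iint\psi\,dG^\top dF$. The two identities allow us to subtract $L_1\tilde G$ from $G$ and $L_2\tilde F$ from $F$, which proves (10). The last assertion follows from (12) with $b=\nu-\theta$. ∎

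The function $\psi$ is a sum of products, and their number is bounded in terms of $m$. When the working dimensions equal $r$, (1) and (10) give
$$\big|E\{\tilde\Gamma(a,b)\mid Z\}-G(a)^\top F(b)\big|\le c\,\|a\|_V\|b\|_V\,\|\tilde G-G\|\,\|\tilde F-F\|.\tag{13}$$
Here $c$ depends only on $m$, the features, and bounds on $\|\tilde G\|$, $\|\tilde F\|$, $|\tilde G_j^{-1}|$ and $|\tilde F_j^{-1}|$. Each $a_l\otimes b_l$ vanishes outside $\{q<t\}$, so its conditional mean is $G(a_l)^\top F(b_l)$. Hence (13) also bounds $|E(\tilde N_l\mid Z)|$, uniformly in $l$.

### S4 Derivation of the efficient influence curve

*Proof of Lemma 2 and Theorem 2.* Under Assumption 3, the matrices $G_j^{-\top}=F_jC_j^{-1}$ and $F_j^{-1}=C_j^{-1}G_j^\top$ are bounded, and so is $\bar C_j^{-1}$. We may therefore normalize $F_1=I$ without losing Assumption 3.

**Step 1: scores are orthogonal to $\mathcal N$, and $\varphi_0$ is an influence curve.** Let $P_\epsilon$ be a regular submodel with score $\mathcal S$. Let $h_\epsilon(z)$ be the Hellinger distance between the conditional laws of $O$ given $Z=z$ under $P_\epsilon$ and $P$. By (5),
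$$\|G_\epsilon-G\|+\|F_\epsilon-F\|\le c\,h_\epsilon(z).$$
By the triangle inequality, $E_\epsilon h_\epsilon^2(Z)$ is at most four times the squared Hellinger distance between the joint laws. It is therefore $O(\epsilon^2)$.

Apply (12) and (13) with truth $P_\epsilon$ and working kernels $(G,F)$. This gives
$$E_\epsilon N_l=O(\epsilon^2),\qquad E_\epsilon\Gamma(1,1)=\beta_\epsilon^{-1}+O(\epsilon^2),\qquad E_\epsilon U(\theta)=\frac{\theta_\epsilon-\theta}{\beta_\epsilon}+O(\epsilon^2).$$
For bounded $\xi$ we have $E_\epsilon\xi=E\xi+\epsilon E(\xi\mathcal S)+o(\epsilon)$. Hence $E(N_l\mathcal S)=0$, $\beta_\epsilon\to\beta$, and $\theta_\epsilon-\theta=\epsilon E(\varphi_0\mathcal S)+o(\epsilon)$.

**Step 2: the functions $\kappa_l=1(Z\in\mathcal Z_l)\,a_l\otimes b_l$ span a dense set.** Let $\xi(O)$ be square-integrable and orthogonal to every $\kappa_l$. Take differences in $u$. The signed measure $\xi\,dP$ then vanishes on a family of rectangles that generates the Borel sets of $\{q<t<q+d\}$. Thus $\xi=0$ on that set.

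On $\{t\ge q+d\}$, the variable $\xi$ is a function of $(q,z)$, and $\kappa_l=1(z\in\mathcal Z_l)a_l(q)$. Orthogonality gives $\xi=0$ there as well.

**Step 3: every square-integrable $\mathcal S(O)$ orthogonal to $\mathcal N$ has the form (9).** Fix $z$. For neighbors $A_i$ and $B_{i'}$ in the chain, put
$$W(A_i,B_{i'})=G_i^{-\top}E\{\mathcal S\,\phi_i(Q)\chi_{i'}(T)^\top\mid Z=z\}F_{i'}^{-1}.$$
The chain has no cycles. We can therefore assign a matrix $V$ to each node so that $V(A_1)=0$ and $V(B)-V(A)=W(A,B)$ for all neighbors. For $q\in I_j$ and $t\in I_k$, define
$$\begin{aligned}
\dot g(q)&=F_{j\vee1}^{-\top}\int\mathcal S\,\chi_{j\vee1}\,p\,d\lambda_2-V(B_{j\vee1})^\top g(q),\\
\dot f(t)&=G_{k\wedge m}^{-\top}\int\mathcal S\,\phi_{k\wedge m}\,p\,d\lambda_1+V(A_{k\wedge m})f(t).
\end{aligned}$$
These are square-integrable by the Cauchy–Schwarz inequality and Assumption 3. Let $\dot G=\dot g\lambda_1$ and $\dot F=\dot f\lambda_2$.

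Take $a$ supported on $I_j$ and $b$ on $I_k$, and evaluate $E\{\mathcal S\,\Gamma(a,b)\mid Z=z\}$ term by term in (7). The two end terms give the two integrals above. Each remaining term contributes $\pm G(a)^\top WF(b)$, with a plus sign for a step from an $A$ to a $B$ and a minus sign otherwise. These contributions telescope to
$$G(a)^\top\{V(A_{k\wedge m})-V(B_{j\vee1})\}F(b).$$
Consequently,
$$E\{\mathcal S\,\Gamma(a,b)\mid Z=z\}=\dot G(a)^\top F(b)+G(a)^\top\dot F(b).$$
By bilinearity this holds for all bounded $a$ and $b$.

Let $\mathcal S'$ be the variable (9) formed from $\dot g$ and $\dot f$. Since $E(\mathcal SN_l)=0$, the last display gives $E(\mathcal S\kappa_l)=E(\mathcal S'\kappa_l)$ for every $l$. By Step 2, $\mathcal S=\mathcal S'$.

**Step 4: mean-zero variables of the form (9) are limits of scores.** Since $p\ge c^{-1}$, the map from $(\dot g,\dot f)$ to (9) is continuous in $L^2$. It therefore suffices to treat bounded $\dot g$ and $\dot f$. Put $g_\epsilon=g+\epsilon\dot g$ and $f_\epsilon=f+\epsilon\dot f$. Define a full data law proportional to the sum of two measures:

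- the measure on $\{Q<T\}$ with density $g_\epsilon^\top f_\epsilon$ relative to $\lambda_1\lambda_2P_Z$;
- the measure on $\{Q=\infty\}$ with density $G_\epsilon([t,\tau_2])^\top f_\epsilon(t)$ relative to $\lambda_2P_Z$.

By Assumption 3, both are nonnegative for small $|\epsilon|$. After $G_\epsilon$ is rescaled for each $z$, Assumptions 1–3 hold with a uniform constant. The score of this submodel is (9) minus its mean.

Steps 1, 3 and 4 prove Lemma 2. Projecting $\varphi_0$ onto the tangent space proves Theorem 2. ∎

### S5 Asymptotics

*Proof of Theorem 4.* Work on the event in Assumption 4. All estimated functions are then bounded, uniformly in $l$.

(i) Condition on the training folds. By (12), (13) and Chebyshev's inequality,
$$P_n\hat\Gamma(1,b)=E^*\{b(T)\}/\beta+O_p(e_Ge_F+n^{-1/2})\qquad(b=1,\nu).$$
Hence $\hat\beta\to\beta$ and $\hat\theta_{dr}\to\theta$ in probability.

(ii) Put $e=e_G+e_F$, $\xi_0=U(\theta)$ and $\xi_l=N_l$ for $l\ge1$. By (1) and the definition of copies, we have pointwise
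$$|\hat\xi_l-\xi_l|\le c\,(\|\hat G-G\|+\|\hat F-F\|).\tag{14}$$
Given the training folds, $\hat\xi_l-\xi_l$ therefore has variance at most $ce^2$. By (13), its mean is at most $ce_Ge_F$ in absolute value. Chebyshev's inequality and a union bound give
$$\max_{0\le l\le k}|P_n(\hat\xi_l-\xi_l)|=O_p\{e_Ge_F+(k+1)^{1/2}e\,n^{-1/2}\}.\tag{15}$$
Since $\hat\theta_{dr}-\theta=\hat\beta P_n\hat\xi_0$, the case $k=0$ proves (ii).

(iii) Write $N=(N_1,\dots,N_k)^\top$. By (15) and $|\hat\gamma|_1\le k$,
$$\hat\theta_{ef}-\theta=\hat\beta P_n(\xi_0-\hat\gamma^\top N)+o_p(n^{-1/2}).\tag{16}$$
Let $\gamma_k$ minimize $\mathcal L(\gamma)=E(\xi_0-\gamma^\top N)^2$ over $|\gamma|_1\le k$. The function $\hat{\mathcal L}$ involves $(k+1)^2$ empirical second moments. By (14), part (ii) and Chebyshev's inequality, their largest error is $O_p(e+kn^{-1/2})$. Thus
$$\sup_{|\gamma|_1\le k}|\hat{\mathcal L}(\gamma)-\mathcal L(\gamma)|=O_p\{k^2(e+kn^{-1/2})\}=o_p(1/k).$$
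The variable $\gamma_k^\top N$ is a projection onto a convex set, so
$$\|(\hat\gamma-\gamma_k)^\top N\|_{L^2(P)}^2\le\mathcal L(\hat\gamma)-\mathcal L(\gamma_k)=o_p(1/k).$$
Expanding in an orthonormal basis of the span of $N_1,\dots,N_k$ gives
$$n^{1/2}|P_n(\hat\gamma-\gamma_k)^\top N|\le\|(\hat\gamma-\gamma_k)^\top N\|_{L^2(P)}\,O_p(k^{1/2})=o_p(1).$$

The constraint sets increase to the linear span of all the $N_l$. Therefore $\gamma_k^\top N\to\mathrm{proj}(\xi_0\mid\mathcal N)$ in $L^2(P)$. By Chebyshev's inequality we may replace $\hat\gamma^\top N$ in (16) by this projection, which gives the stated expansion. The same bounds give $\hat{\mathcal L}(\hat\gamma)\to\beta^{-2}E(\varphi^2)$ in probability. ∎

### S6 Finite-sample and minimax bounds

*Proof of Theorem 5.* Put $\Phi=G(1)^\top F$ and $\Phi(t)=\Phi((\tau_1,t])$. Then $\Phi(t)=F^*(t)/\beta$ and $\Phi(\tau)\ge1$.

**Exact weights exist.** Let $\mathcal C_j\subset\mathbb R^r$ be the absolutely convex hull of the vectors $G(J')$ over intervals $J'\subset A_j$. For any interval $J$, the first inequality in (11) and the separation theorem show that $\delta_GG(J)$ lies in the closure of $\mathcal C_j$. In finite dimension this closure is contained in $2\mathcal C_j$. Hence some step function on $A_j$ with variation at most $4/\delta_G$ has integral $G(J)$.

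Apply this with $J=I_j\cup\dots\cup I_m$ and with $J=I_0\cup\dots\cup I_{j-1}$. For $K\ge4/\delta_G$ we obtain $w^\circ\in\mathcal W_K$ whose residuals all satisfy $G(\rho_j^\pm)=0$. For every $w\in\mathcal W_K$ we have $\|\rho_j^\pm\|_V\le2K+2\le3K$. By (1) and (3),
$$R_n(w^\circ)\le3K\zeta_n.\tag{17}$$

**Balanced weights are accurate.** Take any $K\ge2$ and $w\in\mathcal W_K$. For $J\subset B_j$ we have $G(\rho_j^\pm)^\top F(J)=P(\rho_j^\pm\otimes1_J)$. The second inequality in (11), with $v=G(\rho_j^\pm)$, therefore gives
$$\|G(\rho_j^\pm)^\top F\|\le\{R_n(w)+3K\zeta_n\}/\delta_F.$$
For $1\le i\le m$, telescoping on $[0,\tau_2]$ gives
$$w_i^++w_i^--1=\sum_{j\ge i}\rho_j^++\sum_{j<i}\rho_j^-,\tag{18}$$
which is a sum of $m$ residuals.

In each of the $m+1$ terms of $\hat\Phi_w(J)$, replace $P_n$ by $P$ at a cost of at most $2K\zeta_n$. Then apply (3) and (18). For every interval $J$, this yields
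$$|\hat\Phi_w(J)-\Phi(J)|\le(m+1)\big[2K\zeta_n+m\{R_n(w)+3K\zeta_n\}/\delta_F\big].$$
In particular, whenever $\zeta_n\le\epsilon$ and $R_n(w)\le3K\epsilon$,
$$\|\hat\Phi_w-\Phi\|\le16m^2K\epsilon/\delta_F.\tag{19}$$

**Conclusion.** Since $0\le\Phi(t)\le\Phi(\tau)$ and $\Phi(\tau)\ge1$, we have $\|\hat F_K-F^*\|_\infty\le2\|\hat\Phi_{\hat w}-\Phi\|$. Part (i) follows from (17) and (19) with $\epsilon=\zeta_n$.

Now suppose $\zeta_n\le\epsilon_n$. By (18), the exact weights satisfy $\|\hat\Phi_{w^\circ}-\Phi\|\le2(m+1)K\epsilon_n$, whatever the value of $\delta_F$. Together with (17), this shows that $F^*(t)\in\mathcal B(t)$ for all $t$. For any $x\in\mathcal B(t)$, (19) gives
$$|F^*(t)-x|\le|\Phi(t)-x\Phi(\tau)|\le4(m+1)K\epsilon_n+32m^2K\epsilon_n/\delta_F.$$
This proves (ii). On the same event, (17) implies $\hat K\le8/\delta_G$, and (19) proves (iii). ∎

*Proof of Theorem 6.* The upper bound follows from Theorem 5(i) with $K=4/\delta_G$, after clipping the estimator to $[0,1]$.

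For the lower bound, give the statistician complete follow-up. An increasing piecewise linear change of time preserves the class, so we may assume that all windows have length one. Put $\eta_1=6(m+1)\delta_G$ and $\eta_2=6(m+1)\delta_F$, both at most $1/2$. For $x\in[1,2]$, define two functions:

- $a_x$ vanishes on the left half of every entry window. On the right half it equals $x\eta_1$ in $I_0$ and $1$ in the other windows.
- $b_x$ vanishes on the right half of every event window. On the left half it equals $1/x$ in $I_1$ and $\eta_2$ in the other windows.

Let the full data density on $[0,\tau_2]\times(\tau_1,\tau]$ be proportional to
$$1+a_x\otimes b_x=\tfrac12(1+a_x)\otimes(1+b_x)+\tfrac12(1-a_x)\otimes(1-b_x).$$
This is a mixture of two classes with independence within each class. Each class gives every window probability at least $1/(4m+4)$.

To verify (11), let $\mu$ have density $v_0+v_1a_x$. Its masses on the two halves of $A_j$ show that $|v_0|\le2\|\mu\|_{A_j}$ and $|v_1|\le4\|\mu\|_{A_j}/\eta_1$. Therefore
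$$\|\mu\|\le(m+1)(|v_0|+|v_1|)\le\|\mu\|_{A_j}/\delta_G.$$
The argument for $b_x$ is the same.

The product of $a_x1_{I_0^c}$ and $b_x1_{I_1}$ vanishes on $\{q<t\}$. On $I_0\times I_1$, the factors $x$ and $1/x$ cancel. In the observed region the unnormalized density therefore depends on $x$ only through a term of size $x\eta_1\eta_2$. It follows that the observed likelihood ratio between $x$ and $1$ differs from one by at most $(x-1)\eta_1\eta_2$. Choose
$$x-1=\min\{1,(\eta_1\eta_2\sqrt n)^{-1}\}.$$
The Kullback–Leibler divergence between the two sample laws is then at most one.

The full data odds of $T\in I_1$ equal
$$\frac{m+1+\eta_1/4+m/(4x)}{m(m+1)+m\eta_2(x\eta_1+m)/4}.$$
The numerator decreases in $x$ at rate at least $m/16$, and the denominator does not decrease. Both lie between positive constants depending only on $m$. The two values of $F^*(s_1)$ thus differ by at least $c(x-1)$. Le Cam's two-point method (Tsybakov, 2009, Theorem 2.2) gives the lower bound.

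Finally, set $\eta_1=0$ or $\eta_2=0$. The other inequality in (11) still holds. The observed law no longer depends on $x$, but $F^*(s_1)$ does, so $F^*$ is not identified. ∎

### S7 Right censoring

*Proof of Proposition 2.* (i) The usual product-limit formula, conditional on $(Q,Z)$, identifies the law of $T$ on $(Q,Q+d)$. This determines all expectations in (4) and (5). On the blocks, $\omega$ is bounded and $E(\omega\mid Q,T,Z)=1$. Multiplication by $\omega$ therefore leaves the expectations in Theorem 3 unchanged.

(ii) On $[0,d]$, the Kaplan–Meier estimator is asymptotically linear in the supremum norm, with error $O_p(n^{-1/2})$ (van der Vaart, 1998, Example 20.15). With $U=U(\theta)$, write
$$P_n(\hat\omega\hat U)=P_n(\omega U)+P_n\{\omega(\hat U-U)\}+P_n\{(\hat\omega-\omega)(\hat U-U)\}+P_n\{(\hat\omega-\omega)U\}.$$
The second term is $o_p(n^{-1/2})$ by the argument for (15). The third is $O_p(n^{-1/2})\,o_p(1)$ by (14).

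For the fourth term, the functions $\Delta\,U\,h(X-Q)$, with $h$ monotone and uniformly bounded, form a Donsker class. We may therefore replace $P_n$ by $P$ at a cost of $o_p(n^{-1/2})$. A Taylor expansion shows that this term equals
$$-\int U\,\frac{(\hat S_D-S_D)(t-q)}{S_D(t-q)}\,dP+o_p(n^{-1/2}).$$
The integral is a bounded linear functional of $\hat S_D-S_D$, so it is asymptotically linear. The same decomposition shows that $P_n\{\hat\omega\hat\Gamma(1,1)\}\to1/\beta$ in probability. The central limit theorem and Slutsky's lemma complete the proof. ∎
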